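\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\def\P{\mathbb P}
\def\Q{\mathbb Q}
\def\E{\mathbb E}
\def\N{\mathbb N}
\def\Z{\mathbb Z}
\def\EE{\mathcal E}
\def\F{\mathcal F}
\def\I{\mathcal I}
\def\T{\mathcal T}
\def\PP{\mathcal P}
\def\eps{\varepsilon}
\def\dd{\mathrm d}
\def\og{\overline\gamma}
\def\ug{\underline\gamma}
\def\Lip{\mathrm{Lip}}
\def\Tod{\stackrel{d}{\Rightarrow}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{A zero--one law for generalized couplings and almost sure convergence of transition probabilities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kulik and Scheutzow proved that, under a coupling condition, the transition probabilities of a Feller chain converge weakly to the invariant measure, in probability with respect to the starting point. They asked whether the convergence is almost sure. We remove the Feller assumption and weaken the condition to a necessary and sufficient one. We answer the question in the negative, by a Feller chain which satisfies their condition at every pair of points and converges from no point, and we find the optimal almost sure bound. Finally, for a Feller chain satisfying the condition at all pairs of points in the support of the invariant measure, we show that convergence from a point of the support is equivalent to tightness.
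\end{abstract}

\section{Introduction}

We study what generalized couplings imply about the transition probabilities $P_n(x,\cdot)$ of a Markov chain on a Polish space with an invariant probability measure $\mu$. A generalized coupling of two laws is a measure on the product space whose marginals are absolutely continuous with respect to these laws. Such couplings were used in \cite{BM05,HMS11} to prove uniqueness of $\mu$; see \cite{S20} for later refinements. Kulik and Scheutzow \cite[Theorem 2.3]{KS18} used them to prove convergence. They assume that the chain is Feller and that, from almost every pair of points, two copies can be made arbitrarily close at every large time with probability bounded away from zero. They conclude that $P_n(x,\cdot)$ converges weakly to $\mu$ in $\mu$-probability, and they leave open whether it converges for $\mu$-almost every $x$. (We use the numbering of the arXiv version of \cite{KS18}.)

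Pointwise convergence is known under stronger assumptions of two kinds. One kind is continuity of $P_n(x,\cdot)$ in $x$ at large times, such as the e-property or eventual continuity; see \cite[Theorem 2.5]{KS18} and \cite{KPS10,GLLL,LW}. The other kind concerns the coupling. It is required to succeed with probability close to one from nearby points in \cite[Section 2.2]{HMS11}, to give square summable distances with probability bounded below in \cite[Theorem 2.11]{TvH14}, to have an equivalent first marginal and distances tending to zero in \cite[Theorem 2.7]{KS18}, or to satisfy quantitative contraction estimates in \cite{BKS20}. For convergence in total variation, necessary and sufficient coupling conditions are given in \cite{SS21}.

We prove four theorems. Theorem \ref{prob} is a zero--one law which characterizes convergence in probability for an arbitrary chain. In particular, the time-averaged condition which yields uniqueness in \cite{KS18} already yields convergence if it holds for almost all pairs. Theorem \ref{counter} answers the question of \cite{KS18} in the negative, even for coupling probabilities arbitrarily close to one. Theorem \ref{as} says what is true almost surely: coupling probability $\gamma$ gives asymptotic distance at most $1-\gamma$ from $\mu$, and this is optimal for each $\gamma$. Theorem \ref{every} gives a positive answer for Feller chains with tight transition probabilities, provided that the coupling condition holds for all pairs in the support of $\mu$. No equicontinuity is assumed.

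Several of our tools are borrowed. Tail $\sigma$-algebras and reversed martingales are classical in zero--two laws \cite{D76,TvH14}. Baire's theorem was used in \cite{HSZ17,KW} to derive equicontinuity from asymptotic stability; here it is used to prove stability. Repeated subtraction of a common component is the lower bound technique of \cite{LY94}.

The results are stated in Section \ref{s2}. Sections \ref{s3} and \ref{s4} contain the proofs of the positive results. Section \ref{s5} contains the counterexample and further examples concerning the assumptions.

\section{Main results}\label{s2}

\subsection{Basic definitions and notation}

Let $(E,\rho)$ be a Polish space with Borel $\sigma$-algebra $\EE$, and let $X$ be a Markov chain on $E$ with kernel $P$ and $n$-step kernel $P_n$. We write $\P_x$ and $\P_\lambda$ for its laws on $E^\infty=E^{\Z_+}$, and use the usual notation $P_nf$, $\lambda P_n$ and $\lambda(f)=\int f\,\dd\lambda$. Throughout, $\mu$ is an invariant probability measure. For probability measures $\Q,\Q'$, let $C(\Q,\Q')$ be the set of their couplings and $\widehat C(\Q,\Q')$ the set of their generalized couplings. The coordinates on $E^\infty\times E^\infty$ are denoted by $(X_n,Y_n)$.

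As in \cite{KS18}, closeness is measured by a second metric $d\le1$, which is $\rho$-continuous and need not be complete. One may take $d=\rho\wedge1$. By the Lusin--Souslin theorem \cite[Theorem 15.1]{K95}, a continuous injection between Polish spaces maps Borel sets to Borel sets, so $\EE$ is also the Borel $\sigma$-algebra of $d$. On the set $\PP(E)$ of probability measures put
$$
d(\lambda,\lambda')=\inf_{\zeta\in C(\lambda,\lambda')}\int d(u,v)\,\zeta(\dd u,\dd v)=\sup_{\Lip(f)\le1}|\lambda(f)-\lambda'(f)|,
$$
where $\Lip$ refers to $d$. This distance metrizes weak convergence with respect to $d$, denoted by $\Tod$; see \cite[Chapter 11]{Dudley}. The chain is \emph{$d$-Feller} if $P$ preserves the class of bounded $d$-continuous functions.

For $\Q,\Q'\in\PP(E^\infty)$ let
$$
\gamma^{n,\eps}(\Q,\Q')=\sup_{\xi\in C(\Q,\Q')}\xi\big(d(X_n,Y_n)\le\eps\big),
$$
and define two coupling coefficients:
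\begin{align*}
\ug(x,y)&=\lim_{\eps\downarrow0}\ \sup_{\Q\ll\P_x,\,\Q'\ll\P_y}\ \liminf_{n\to\infty}\gamma^{n,\eps}(\Q,\Q'),\\
\og(x,y)&=\lim_{\eps\downarrow0}\ \sup_{\Q\ll\P_x,\,\Q'\ll\P_y}\ \limsup_{N\to\infty}\frac1N\sum_{n<N}\gamma^{n,\eps}(\Q,\Q').
\end{align*}
Clearly $\ug\le\og$. We do not need these functions to be measurable: ``almost everywhere'' means outside a measurable null set.

The conditions of \cite[Theorem 2.3]{KS18} on a pair $(x,y)$ are
\begin{gather}
\lim_{\eps\downarrow0}\liminf_{n\to\infty}\gamma^{n,\eps}(\P_x,\P_y)>0,\tag{i}\\
\sup_{\xi\in\widehat C(\P_x,\P_y)}\lim_{\eps\downarrow0}\liminf_{n\to\infty}\xi\big(d(X_n,Y_n)\le\eps\big)>0,\tag{iii}
\end{gather}
and a condition (ii) which is equivalent to (i). Each of them implies $\ug(x,y)>0$. That theorem states that if $X$ is $d$-Feller and one of the conditions holds $\mu\otimes\mu$-a.e., then
\begin{equation}\label{inprob}
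\mu\big(x:d(P_n(x,\cdot),\mu)>\eps\big)\to0,\quad n\to\infty,\quad\text{for every }\eps>0.
\end{equation}

\subsection{Main theorems}

The first theorem makes no regularity assumption on the kernel.

\begin{theorem}\label{prob}
I. The function $\og$ coincides $\mu\otimes\mu$-a.e.\ with the indicator of a Borel set.

II. The following statements are equivalent:
\begin{itemize}
\item[\rm(a)] $\og>0$ $\mu\otimes\mu$-a.e.;
\item[\rm(b)] the convergence \eqref{inprob} holds;
\item[\rm(c)] $\frac1N\sum_{n<N}d(P_n(x,\cdot),\mu)\to0$ for $\mu$-a.a.\ $x$.
\end{itemize}

III. If $\mu$ is ergodic and $(\mu\otimes\mu)(\og>0)>0$, then $(\mu\otimes\mu)(\og>0)=1/p$ for some $p\in\N$. In this case $\mu$ is the average of mutually singular probability measures $\mu_i$, $i\in\Z/p\Z$, such that $\mu_iP=\mu_{i+1}$ and
$$
\int d(P_n(x,\cdot),\mu_{i+n})\,\mu_i(\dd x)\to0,\quad n\to\infty.
$$
\end{theorem}

For ergodic $\mu$, therefore, \eqref{inprob} holds as soon as $\og>0$ on a set of measure greater than $1/2$. The deterministic two-cycle shows that this threshold is optimal. The time average in $\og$ cannot be omitted. Indeed, for the map $x\mapsto2x$ on the circle with Lebesgue measure (cf.\ \cite[Example 5.1]{KS18}), almost any two orbits come arbitrarily close infinitely often, but each $P_n(x,\cdot)$ is a point mass.

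Since $d$-Lipschitz functions are dense in $L^1(\mu)$ and $P$ is a contraction of this space, \eqref{inprob} implies
\begin{equation}\label{L1}
P_nf\to\mu(f)\quad\text{in }L^1(\mu),\qquad f\in L^1(\mu).
\end{equation}
In particular the stationary chain is then mixing, and hence ergodic.

\begin{remark}
In Corollaries 2.4, 2.6 and 2.8 of \cite{KS18}, the Feller property enters only through Theorem 2.3 of that paper. It can thus be removed from these statements as well.
\end{remark}

The exceptional times of density zero which (c) allows do occur.

\begin{theorem}\label{counter}
For every $\gamma\in(0,1)$ there is a Feller chain on a locally compact Polish space $(E,d)$, with a unique invariant probability measure $\mu$ of full support, which has the following properties.

I. For all $x,y\in E$ there exists $\xi\in C(\P_x,\P_y)$ such that
$$
\liminf_{n\to\infty}\xi\big(d(X_n,Y_n)\le\eps\big)\ge\gamma\quad\text{for every }\eps>0.
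$$

II. For every $x\in E$,
$$
\limsup_{n\to\infty}d(P_n(x,\cdot),\mu)=1-\gamma.
$$
\end{theorem}

This chain satisfies all hypotheses of \cite[Theorem 2.3]{KS18}, with $\rho=d$. Example \ref{excompact} gives a counterexample on a compact space. The next theorem shows that the behaviour in Theorem \ref{counter} is the worst possible.

\begin{theorem}\label{as}
Let $\gamma\in(0,1]$. If $\ug\ge\gamma$ $\mu\otimes\mu$-a.e., then
\begin{equation}\label{bound}
\limsup_{n\to\infty}d(P_n(x,\cdot),\mu)\le1-\gamma\quad\text{for $\mu$-a.a.\ }x.
\end{equation}
If \eqref{inprob} holds, it suffices that $\ug\ge\gamma$ on a measurable set of positive $\mu\otimes\mu$-measure.
\end{theorem}

\begin{corollary}\label{coras}
One has $P_n(x,\cdot)\Tod\mu$ for $\mu$-a.a.\ $x$ if and only if $\ug=1$ $\mu\otimes\mu$-a.e. This is the case if, for $\mu\otimes\mu$-a.a.\ $(x,y)$ and every $\eps>0$, there exists $\xi\in\widehat C(\P_x,\P_y)$ with
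\begin{equation}\label{hms}
\xi\Big(\limsup_{n\to\infty}d(X_n,Y_n)<\eps\Big)>0.
\end{equation}
\end{corollary}

Thus the condition $\xi(d(X_n,Y_n)\to0)>0$, used for uniqueness in \cite{HMS11}, gives almost sure convergence when it holds for almost all pairs. In contrast to \cite[Theorem 2.11]{TvH14}, no rate of approach and no uniform lower bound are required.

For the last theorem, let $S$ be the support of $\mu$ in $(E,d)$, and put
$$
\tau(x)=\sup\Big\{\liminf_{n\to\infty}P_n(x,K):K\text{ is $d$-compact}\Big\}.
$$
Then $\tau(x)=1$ means that the sequence $P_n(x,\cdot)$, $n\ge0$, is tight in $(E,d)$.

\begin{theorem}\label{every}
Let $X$ be $d$-Feller, and let $(S,d)$ be a Baire space (this is automatic if $d$ generates the topology of $E$). Assume that $\ug(x,y)>0$ for all $x,y\in S$. Then for every $x\in S$ and every $d$-open set $G$,
\begin{equation}\label{tau}
\begin{gathered}
\liminf_{n\to\infty}P_n(x,G)\ge\tau(x)\mu(G),\\
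\limsup_{n\to\infty}d(P_n(x,\cdot),\mu)\le1-\tau(x).
\end{gathered}
\end{equation}
In particular, for $x\in S$ one has $P_n(x,\cdot)\Tod\mu$ if and only if $\tau(x)=1$. If $S$ is $d$-compact, then $\sup_{x\in S}d(P_n(x,\cdot),\mu)\to0$.
\end{theorem}

\begin{remark}
The chain of Theorem \ref{counter} has $\tau\equiv\gamma$, so the distance bound in \eqref{tau} is attained. Even on a compact space, the conclusion can fail everywhere if the Feller property is violated at one point, or if the coupling condition is violated only for the pairs containing one point (Example \ref{excompact}). It can also fail for $x\notin S$, even if (iii) holds on all of $E\times E$ (Example \ref{exsupport}).
\end{remark}

\section{Proof of Theorem \ref{prob}}\label{s3}

We begin with some elementary facts. Let $\F=\{f_1,f_2,\dots\}$ consist of $0$ and all finite maxima of the functions $1\wedge j(r-d(\cdot,z))^+$, where $j\in\N$, $r>0$ is rational, and $z$ belongs to a fixed countable dense set. These functions are $d$-Lipschitz with values in $[0,1]$, and the indicator of any $d$-open set is the limit of an increasing sequence from $\F$. Hence, if $\lambda_n,\lambda\in\PP(E)$ and $\lambda_n(f)\to\lambda(f)$ for all $f\in\F$, then $\lambda_n\Tod\lambda$. Moreover, by outer regularity,
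\begin{equation}\label{Dj}
D_j(\lambda,\lambda'):=\max_{i\le j}|\lambda(f_i)-\lambda'(f_i)|\ \uparrow\ \sup_{A\in\EE}|\lambda(A)-\lambda'(A)|,\quad j\to\infty.
\end{equation}

For $f\in\F$ the definition of $\gamma^{n,\eps}$ gives
\begin{equation}\label{up}
|\E^{\Q}f(X_n)-\E^{\Q'}f(X_n)|\le1-\gamma^{n,\eps}(\Q,\Q')+\eps\,\Lip(f).
\end{equation}
Any coupling of $P_n(x,\cdot)$ and $P_n(y,\cdot)$ extends, by regular conditional distributions, to a coupling of $\P_x$ and $\P_y$. Markov's inequality therefore gives
\begin{equation}\label{low}
\gamma^{n,\eps}(\P_x,\P_y)\ge1-\eps^{-1}d(P_n(x,\cdot),P_n(y,\cdot)).
\end{equation}

Next, let $\Q\ll\P_x$ have density $h$. Put $h_m=\E_x[h\,|\,X_0,\dots,X_m]$ and $\delta_m=2\E_x|h-h_m|$, so that $\delta_m\to0$ by martingale convergence. For bounded measurable $f$ and $n\ge m$, the Markov property gives $\E_x[h_m(f(X_n)-P_{n-m}f(X_m))]=0$. Thus
\begin{equation}\label{dens}
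|\E^\Q f(X_n)-\E^\Q P_{n-m}f(X_m)|\le\delta_m\|f\|_\infty,\quad n\ge m.
\end{equation}

Our first proposition says that, from a typical point, an absolutely continuous change of measure does not affect the law of $X_n$ asymptotically.

\begin{proposition}\label{forget}
There exists $E_0\in\EE$ with $\mu(E_0)=1$ such that
$$
\E^\Q f(X_n)-P_nf(x)\to0,\quad n\to\infty,
$$
for all $x\in E_0$, all $\Q\ll\P_x$ and all $f\in\F$.
\end{proposition}

\begin{proof}
Since $P_nf(X_0)=\E_\mu[P_{n-m}f(X_m)\,|\,X_0]$, we have
$$
\sum_{n\ge m}\E_\mu\big(P_{n-m}f(X_m)-P_nf(X_0)\big)^2
=\sum_{n\ge m}\Big(\|P_{n-m}f\|^2_{L^2(\mu)}-\|P_nf\|^2_{L^2(\mu)}\Big)\le m.
$$
Hence $\P_\mu$-a.s., for all $m$ and all $f\in\F$, we have $P_{n-m}f(X_m)-P_nf(X_0)\to0$ as $n\to\infty$. Let $E_0$ be the set of $x$ for which this event has $\P_x$-probability one. For $x\in E_0$ and $\Q\ll\P_x$, bounded convergence and \eqref{dens} give $\limsup_n|\E^\Q f(X_n)-P_nf(x)|\le\delta_m$ for every $m$.
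\end{proof}

Now let $(X_n)_{n\in\Z}$ be the stationary chain with marginal $\mu$, realized on $E^\Z$ with the shift $\theta$. Let $\T=\bigcap_m\sigma(X_k,k\le-m)$, and let $\nu_0$ be a regular conditional distribution of $X_0$ given $\T$. The shift preserves $\T$, so $\nu_n:=\nu_0\circ\theta^n$ is a conditional distribution of $X_n$ given $\T$. The sequence $(\nu_n)$ is stationary and $\E\nu_0=\mu$. By the Markov property,
\begin{equation}\label{flow}
\nu_n=\nu_0P_n\quad\text{a.s.},\quad n\ge0.
\end{equation}
Let $(X',\nu')$ be an independent copy of $(X,\nu)$, and let $\I$ be the invariant $\sigma$-algebra of $\theta\times\theta$.

\begin{proposition}\label{tail}
I. We have $\E\,d(P_n(X_0,\cdot),\nu_n)\to0$, and
\begin{equation}\label{track}
\frac1N\sum_{n<N}d(P_n(X_0,\cdot),\nu_n)\to0\quad\text{a.s.}
\end{equation}

II. Almost surely, either $\nu_0=\nu_0'$ or $\nu_0\perp\nu_0'$.
\end{proposition}

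\begin{proof}
I. By the reversed martingale theorem, $P_nf(X_{-n})\to\nu_0(f)$ a.s.\ for every $f\in\F$. Hence $g_n:=d(P_n(X_{-n},\cdot),\nu_0)\to0$ a.s. Since $d(P_n(X_0,\cdot),\nu_n)=g_n\circ\theta^n$, the first claim follows. For the second we use Maker's argument \cite{M40}. By Birkhoff's theorem applied to $\sup_{n\ge m}g_n$, the upper limit of the averages in \eqref{track} has expectation at most $\E\sup_{n\ge m}g_n$. This tends to $0$ as $m\to\infty$.

II. For $\lambda\in\PP(E)$ put
$$
B_\lambda=\Big\{x:\frac1N\sum_{n<N}d(P_n(x,\cdot),\lambda P_n)\to0\Big\}.
$$
The set $\{(x,\lambda):x\in B_\lambda\}$ is Borel, and $X_0\in B_{\nu_0}$ a.s.\ by \eqref{flow} and \eqref{track}. Conditioning on $\T$, we get $\nu_0(B_{\nu_0})=1$ a.s. Likewise $\nu_0'(B_{\nu_0'})=1$ a.s.

Therefore, a.s.\ on the event that $\nu_0$ and $\nu_0'$ are not mutually singular, the sets $B_{\nu_0}$ and $B_{\nu_0'}$ have a common point. The triangle inequality then gives $\frac1N\sum_{n<N}d(\nu_n,\nu_n')\to0$. By Birkhoff's theorem these averages converge a.s.\ to $Z=\E[d(\nu_0,\nu_0')\,|\,\I]$. Finally, $\E[d(\nu_0,\nu_0')1_{Z=0}]=\E[Z1_{Z=0}]=0$, so $\nu_0=\nu_0'$ a.s.\ on $\{Z=0\}$.
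\end{proof}

\begin{proof}[Proof of Theorem \ref{prob}]
I. Consider the Borel sets
\begin{align*}
M_1&=\Big\{(x,y):\frac1N\sum_{n<N}d(P_n(x,\cdot),P_n(y,\cdot))\to0\Big\},\\
M_0&=\Big\{(x,y)\in E_0\times E_0:\sup_j\liminf_{N\to\infty}\frac1N\sum_{n<N}D_j(P_n(x,\cdot),P_n(y,\cdot))=1\Big\}.
\end{align*}
By \eqref{low}, $\og=1$ on $M_1$. For $x,y\in E_0$, $\Q\ll\P_x$ and $\Q'\ll\P_y$, inequality \eqref{up} and Proposition \ref{forget} give
$$
\gamma^{n,\eps}(\Q,\Q')\le1-D_j(P_n(x,\cdot),P_n(y,\cdot))+\eps\max_{i\le j}\Lip(f_i)+o(1),\quad n\to\infty.
$$
Take the upper limit of the time averages and the supremum over $\Q,\Q'$. Then let $\eps\downarrow0$, and afterwards $j\to\infty$. This shows that $\og=0$ on $M_0$.

Let $A=\{\nu_0=\nu_0'\}$. By \eqref{flow}, $A$ is a.s.\ contained in $\{\nu_1=\nu_1'\}$, which has the same probability. So $A\in\I$ up to a null set. By \eqref{track}, $(X_0,X_0')\in M_1$ a.s.\ on $A$. The pseudometric $D_j$ is bounded by a multiple of $d$, so \eqref{track} and Birkhoff's theorem give
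$$
\frac1N\sum_{n<N}D_j(P_n(X_0,\cdot),P_n(X_0',\cdot))\to\E[D_j(\nu_0,\nu_0')\,|\,\I]\quad\text{a.s.}
$$
By \eqref{Dj} and Proposition \ref{tail}.II, the right hand side increases to $\E[1_{A^c}\,|\,\I]=1_{A^c}$ as $j\to\infty$. Thus $(X_0,X_0')\in M_0$ a.s.\ on $A^c$. It follows that $\og=1_{M_1}$ a.e., and
\begin{equation}\label{formula}
(\mu\otimes\mu)(\og>0)=\P(\nu_0=\nu_0').
\end{equation}

II. By \eqref{formula}, (a) holds if and only if $\nu_0$ is a.s.\ constant, that is, $\nu_0=\mu$ a.s. In this case (b) and (c) follow from Proposition \ref{tail}.I. In general, that proposition and stationarity give
$$
\int d(P_n(x,\cdot),\mu)\,\mu(\dd x)\to\E\,d(\nu_0,\mu).
$$
Each of (b) and (c) forces this limit to be zero, and so implies (a).

III. By \eqref{formula}, the law of $\nu_0$ has an atom $\mu_0$. By Poincar\'e recurrence and \eqref{flow}, there is a smallest $p\ge1$ with $\mu_0P_p=\mu_0$. Put $\mu_i=\mu_0P_i$. The event $\{\nu_0\in\{\mu_0,\dots,\mu_{p-1}\}\}$ is invariant up to a null set, so by ergodicity it has probability one. Since
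$$
\P(\nu_0=\mu_i)\le\P(\nu_1=\mu_{i+1})=\P(\nu_0=\mu_{i+1}),\quad i\in\Z/p\Z,
$$
all these probabilities equal $1/p$. Hence \eqref{formula} equals $1/p$, and $\mu=\E\nu_0$ is the average of the $\mu_i$. These measures are mutually singular by Proposition \ref{tail}.II. Given $\nu_0=\mu_i$, the law of $X_0$ is $\mu_i$ and $\nu_n=\mu_{i+n}$, so the last claim follows from Proposition \ref{tail}.I.
\end{proof}

\section{Proofs of Theorem \ref{as}, Corollary \ref{coras}, and Theorem \ref{every}}\label{s4}

We need two auxiliary statements. The first is proved in Appendix \ref{app}.

\begin{proposition}\label{open}
Let $\lambda_n\in\PP(E)$ and $\delta\ge0$. If $\liminf_n\lambda_n(G)\ge\mu(G)-\delta$ for every $d$-open set $G$, then $\limsup_nd(\lambda_n,\mu)\le\delta$.
\end{proposition}

\begin{proposition}\label{onept}
Assume \eqref{inprob}. Let $x\in E$ and $c>0$ be such that $\{y:\ug(x,y)>c\}$ is not contained in a $\mu$-null set. Then for every $f\in\F$ and $\eta>0$ there exists $\Q\ll\P_x$ with
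$$
\liminf_{n\to\infty}\E^\Q f(X_n)\ge\mu(f)-(1-c)-\eta.
$$
\end{proposition}

\begin{proof}
Choose $\eps>0$ with $\eps\,\Lip(f)\le\eta/2$. For each $y\in E_0$ with $\ug(x,y)>c$, inequality \eqref{up} and Proposition \ref{forget} provide $\Q_y\ll\P_x$ such that
$$
\limsup_{n\to\infty}|\E^{\Q_y}f(X_n)-P_nf(y)|\le1-c+\eta/2.
$$
Since $L^1(\P_x)$ is separable, the measures $\Q_y$ can be approximated in total variation from one countable family of probability measures $\Q\ll\P_x$. Hence, for some $\Q$ in this family, the Borel set
$$
M=\Big\{y:\limsup_{n\to\infty}|\E^\Q f(X_n)-P_nf(y)|\le1-c+\eta\Big\}
$$
has positive $\mu$-measure. Average over $y\in M$ and apply Fatou's lemma. The claim follows because $\mu(M)^{-1}\int_MP_nf\,\dd\mu\to\mu(f)$ by \eqref{L1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{as}]
By Theorem \ref{prob}, it suffices to prove the second assertion. By Fubini's theorem there is a set of points $x\in E_0$, of positive measure, to which Proposition \ref{onept} applies with every $c\in(0,\gamma)$. For these points, Proposition \ref{forget} yields
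$$
\liminf_{n\to\infty}P_nf(x)\ge\mu(f)-(1-\gamma),\quad f\in\F.
$$
By approximation from below, the same holds for indicators of $d$-open sets. By Proposition \ref{open}, the function $\Delta(x)=\limsup_nd(P_n(x,\cdot),\mu)$ is thus at most $1-\gamma$ on a set of positive measure.

Convexity of $d(\cdot,\mu)$ and Fatou's lemma give $\Delta\le P_m\Delta$ for all $m$. Then $\Delta\le\mu(\Delta)$ a.e.\ by \eqref{L1}. So $\Delta$ is a.e.\ constant, and \eqref{bound} follows.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coras}]
Sufficiency is Theorem \ref{as} with $\gamma=1$, and necessity follows from \eqref{low}. Conditioning $\xi$ on the event in \eqref{hms} gives $\xi'\in\widehat C(\P_x,\P_y)$ with $\xi'(d(X_n,Y_n)\le\eps)\to1$. Hence the last condition implies $\ug=1$ a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{every}]
In this proof all topological notions refer to $d$. By the Feller property, $P$ preserves bounded lower semicontinuous functions. The open set $\{x:P(x,E\setminus S)>0\}$ is $\mu$-null, so it does not meet $S$. Since $S$ is also $\rho$-closed, we may restrict the chain to $S$ and assume that $E=S$. By Theorem \ref{prob}, \eqref{inprob} and \eqref{L1} hold.

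For open $U$, the function $x\mapsto\P_x(X_i\in U\text{ for some }i\in[m,m+n])$ is lower semicontinuous. Indeed, it equals $P_mu_n$, where $u_0=1_U$ and $u_{k+1}=1_U\vee Pu_k$. Let $C^+$ be the set of bounded continuous functions $f\ge0$ which do not vanish identically. Note that $\mu(f)>0$ for $f\in C^+$.

\medskip
\emph{Step 1. For each $x$ there is $c(x)>0$ such that, for every $f\in C^+$, some $\Q\ll\P_x$ satisfies}
\begin{equation}\label{step1}
\liminf_{n\to\infty}\E^\Q f(X_n)>c(x)\mu(f).
\end{equation}

Choose $c=c(x)>0$ such that $\{y:\ug(x,y)>5c\}$ is not contained in a null set. By \eqref{L1}, for some $r$ the open set $G=\{P_rf>\mu(f)/2\}$ has measure greater than $1-c$. Take $g\in\F$ with $g\le1_G$ and $\mu(g)>1-c$. Proposition \ref{onept}, with $5c$ in place of $c$ and $\eta=c$, gives $\Q\ll\P_x$ with $\liminf_n\E^\Q g(X_n)\ge3c$. By \eqref{dens},
$$
\liminf_{n\to\infty}\E^\Q f(X_{n+r})=\liminf_{n\to\infty}\E^\Q P_rf(X_n)\ge\tfrac32c\,\mu(f).
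$$
This proves \eqref{step1}. In particular, the chain reaches every nonempty open set from every point with positive probability.

\medskip
\emph{Step 2. There is $c>0$ such that, for every $f\in C^+$, there exist a nonempty open set $U$ and $N\in\N$ with}
\begin{equation}\label{step2}
P_nf(u)\ge c\,\mu(f),\quad u\in U,\quad n\ge N.
\end{equation}

Since $E$ is a Baire space, we can fix $c>0$ such that $A=\{x:c(x)\ge c\}$ is not meagre. Let $R$ be the set of points from which the chain a.s.\ visits every nonempty open set infinitely often. It is the intersection of the open sets
$$
\{x:\P_x(X_n\in U\text{ for some }n\ge m)>1-1/j\},
$$
where $m,j\in\N$ and $U$ runs over a countable base of nonempty open sets. By ergodicity $\mu(R)=1$, so $R$ is dense and $E\setminus R$ is meagre. By the Markov property, $P_m(x,R)=1$ for all $x\in R$ and all $m$.

Fix $f\in C^+$. Let $\ell$ be the supremum of those $b\ge0$ for which there exist a nonempty open set $U$ and $N\in\N$ with $P_nf\ge b$ on $U$ for all $n\ge N$. It suffices to show that $\ell>c\,\mu(f)$. Applying the strong Markov property at the hitting time of such a set $U$, we get
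\begin{equation}\label{onR}
\liminf_{n\to\infty}P_nf(x)\ge\ell,\quad x\in R.
\end{equation}
On the other hand, each of the closed sets $\bigcap_{n\ge N}\{P_nf\ge\ell+1/j\}$ has empty interior, so $\{\liminf_nP_nf>\ell\}$ is meagre. Hence there exist $x\in A\cap R$ and $n_k\to\infty$ with $P_{n_k}f(x)\to\ell$.

For fixed $m$, the variables $W_k=P_{n_k-m}f(X_m)$ are uniformly bounded, and $\E_xW_k\to\ell$. By \eqref{onR}, $\liminf_kW_k\ge\ell$ $\P_x$-a.s. It follows that $\E_x|W_k-\ell|\to0$, and so $\E^\Q W_k\to\ell$ for every $\Q\ll\P_x$. As $m$ is arbitrary, \eqref{dens} gives $\E^\Q f(X_{n_k})\to\ell$. Taking $\Q$ from \eqref{step1}, we obtain $\ell>c\,\mu(f)$.

\medskip
\emph{Step 3. Let $\lambda_j$, $j\in\Z$, be sub-probability measures, let $K$ be compact, and let $t\ge0$. If}
\begin{equation}\label{rule}
\lambda_jP\le\lambda_{j+1},\qquad\lambda_j(K)\ge t,\qquad j\in\Z,
\end{equation}
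\emph{then $\lambda_j\ge t\mu$ for all $j$.}

We first prove that $\lambda_0\ge ct\mu$. Fix $f\in C^+$, take $U$ and $N$ from \eqref{step2}, and let $\sigma=\inf\{n\ge0:X_n\in U\}$. The open sets $\{y:\P_y(\sigma<L)>1/L\}$, $L\in\N$, increase to $E$ by Step 1, so one of them contains $K$. With this $L$, the Markov property gives, for any sub-probability measure $\lambda$,
\begin{equation}\label{visits}
\sum_{i\ge0}\P_\lambda(X_i\in K,\ \sigma\ge i)\le L\sum_{i\ge0}\P_\lambda(i\le\sigma<i+L)\le L^2.
\end{equation}

Let $\eta>0$. The masses $\lambda_j(E)$ are nondecreasing in $j$, so there is $J\ge N$ such that those with $j\le-J$ differ from each other by at most $\eta$. Take $T\in\N$ and $\lambda=\lambda_{-J-T}$. For $0\le i<T$ we have $\lambda P_i\le\lambda_{-J-T+i}$, and the masses of these two measures differ by at most $\eta$. Thus $\lambda P_i(K)\ge t-\eta$. Summing over $i<T$ and using \eqref{visits}, we get
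$$
T(t-\eta)\le L^2+T\,\P_\lambda(\sigma<T).
$$
By the strong Markov property and \eqref{step2},
$$
\lambda_0(f)\ge\lambda P_{J+T}(f)\ge c\,\mu(f)\,\P_\lambda(\sigma<T)\ge c\,\mu(f)\big(t-\eta-L^2/T\big).
$$
Let $T\to\infty$ and $\eta\to0$. Since $f\in C^+$ is arbitrary, $\lambda_0\ge ct\mu$. Shifting the index gives $\lambda_j\ge ct\mu$ for all $j$.

Now let $b$ be the largest number such that $\lambda_j\ge b\mu$ for all $j$. If $b<t$, the measures $\lambda_j-b\mu$ satisfy \eqref{rule} with $t-b$ in place of $t$. Then $\lambda_j\ge(b+c(t-b))\mu$ for all $j$, a contradiction.

\medskip
\emph{Step 4. Let $x_k\in E$, $n_k\to\infty$, and let $K$ be a compact set such that $\liminf_kP_{n_k+j}(x_k,K)\ge t$ for all $j\in\Z$. Then $\liminf_kP_{n_k}(x_k,G)\ge t\mu(G)$ for every open $G$.}

Pass to a subsequence along which the latter lower limit is a limit. Embed $(E,d)$ homeomorphically in the Hilbert cube $H$; the image is Borel by the Lusin--Souslin theorem. Along a further subsequence, for every $j\in\Z$, the measures $P_{n_k+j}(x_k,\cdot)$ converge weakly on $H$ to some $\bar\lambda_j\in\PP(H)$. Let $\lambda_j$ be the restriction of $\bar\lambda_j$ to $E$.

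The set $K$ is closed in $H$, so $\lambda_j(K)\ge t$. Every open $V\subset E$ is the trace of an open subset of $H$, so
\begin{equation}\label{port}
\liminf_{k\to\infty}P_{n_k+j}(x_k,V)\ge\lambda_j(V).
\end{equation}
Integrating over level sets, we get $\liminf_kP_{n_k+j}g(x_k)\ge\lambda_j(g)$ for bounded continuous $g\ge0$ on $E$. Take $g=P(\varphi|_E)$, where $\varphi\ge0$ is continuous on $H$. This gives $\bar\lambda_{j+1}(\varphi)\ge\lambda_jP(\varphi|_E)$, and therefore $\lambda_{j+1}\ge\lambda_jP$. By Step 3, $\lambda_0\ge t\mu$, and the claim follows from \eqref{port}.

\medskip
Step 4 with $x_k=x$ and $n_k=k$ gives the first inequality in \eqref{tau}. The second follows from Proposition \ref{open}, since $\tau(x)\mu(G)\ge\mu(G)-(1-\tau(x))$. Thus tightness implies convergence. The converse is Le Cam's theorem: on a metric space, a sequence of tight laws which converges weakly to a tight law is uniformly tight \cite[Section 11.5]{Dudley}. If $E$ is compact, Step 4 with $K=E$ and $t=1$ shows that $P_{n_k}(x_k,\cdot)\Tod\mu$ for arbitrary $x_k$ and $n_k\to\infty$. This is the claimed uniform convergence.
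\end{proof}

\section{Examples}\label{s5}

The first example proves Theorem \ref{counter}. The other two concern the assumptions of Theorem \ref{every}.

\begin{example}\label{exmain}
The chain is a product of independent finite chains on widely separated time scales. Each factor consists of a clock and a flag. Before the $k$-th clock forgets its initial position, it causes its flag to be raised at a predictable time with probability close to $q:=1-\gamma$.

\medskip
\emph{The state space.} Let $m_k=2^{6^k}$ for $k\ge1$, so that $m_{k+1}=m_k^6$. Let $E$ be the set of sequences $x=(t_k,a_k)_{k\ge1}$ of \emph{clocks} $t_k\in\{0,\dots,m_k^3-1\}$ and \emph{flags} $a_k\in\{0,1\}$ in which only finitely many flags equal $1$. For $x\ne y$, put $d(x,y)=1$ if the flag sequences differ. Otherwise put $d(x,y)=2^{-k}$, where $k$ is the first index at which the clocks differ.

Then $(E,d)$ is a countable union of compact sets at mutual distance $1$. It is therefore complete, separable and locally compact. The sets $K_r=\{x:a_k=0\text{ for all }k>r\}$ are compact and open, and they increase to $E$.

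\medskip
\emph{The transitions.} In one step, the following happens for every $k$. All random choices are independent.
\begin{itemize}
\item With probability $m_k^{-1}$ the flag is \emph{refreshed}; otherwise it is unchanged. At a refresh, a coin with probability $q$ of heads is tossed. The new flag is $1$ if the coin shows heads and $t_k<m_k^2$ before the step, and is $0$ otherwise.
\item With probability $m_k^{-4}$ the clock is \emph{reset} to a uniformly chosen value. Otherwise it increases by $1$ modulo $m_k^3$.
\end{itemize}
Since $\sum_km_k^{-1}<\infty$, a.s.\ only finitely many flags are refreshed in one step. So the random choices define a random map $\Phi:E\to E$. If $r\ge1$ exceeds all refreshed indices, then $d(x,y)<2^{-r}$ implies $d(\Phi(x),\Phi(y))<2^{-r}$. Hence $\Phi$ is a.s.\ continuous, and the chain is Feller.

\medskip
\emph{The invariant measure.} Each pair $(t_k,a_k)$ is an irreducible finite chain; let $\pi_k$ be its invariant law. Under $\pi_k$ the clock is uniform, and therefore
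$$
\pi_k(a_k=1)=(1-m_k^{-1})\,\pi_k(a_k=1)+m_k^{-1}\cdot q\cdot m_k^{-1}.
$$
Thus $\pi_k(a_k=1)=q/m_k$, which is summable. So $\mu=\bigotimes_k\pi_k$ is concentrated on $E$, and it is invariant. It has full support because each $\pi_k$ does and $\prod_k(1-q/m_k)>0$.

\medskip
\emph{The coupling.} Start $X$ and $Y$ at $x$ and $y$, and use the same random choices for both. Call the resulting coupling $\xi$. For large $n$ define $k$ by $m_{k-1}^5\le n<m_k^5$. We take $n$ so large that all flags of $x$ and $y$ with index at least $k$ vanish. Consider three events.
\begin{itemize}
\item For each $j<k$, clock $j$ is reset during the first $\lfloor n/2\rfloor$ steps, and flag $j$ is refreshed during the remaining steps up to time $n$. Then the $j$-th components of $X_n$ and $Y_n$ agree for all $j<k$. This event fails with probability at most
$$
2k\exp\big(-\lfloor n/2\rfloor m_{k-1}^{-4}\big)\le2k\,e^{-m_{k-1}/2}.
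$$
\item No flag with index $j>k$ is refreshed up to time $n$. Then these flags vanish in $X_n$ and in $Y_n$. This event fails with probability at most $m_k^5\sum_{j>k}m_j^{-1}\le2/m_k$.
\item Up to time $n$, either flag $k$ is not refreshed, or the coin at its last refresh shows tails. Then flag $k$ vanishes in $X_n$ and in $Y_n$. This event fails with probability at most $q$.
\end{itemize}
On the intersection of the three events, $d(X_n,Y_n)\le2^{-k}$. Hence
\begin{equation}\label{coupled}
\xi\big(d(X_n,Y_n)\le2^{-k}\big)\ge\gamma-2k\,e^{-m_{k-1}/2}-2/m_k.
\end{equation}
Since $k\to\infty$ as $n\to\infty$, this proves statement I of Theorem \ref{counter}. By Theorem \ref{prob}, every invariant probability measure is then ergodic. The average of two distinct invariant probability measures is not ergodic, so $\mu$ is the only one.

\medskip
\emph{Failure of convergence.} Fix $x=(t_k,a_k)_{k\ge1}$. For each $k$ choose an integer $n_k\in[m_k^2,m_k^2+m_k^3)$ with $t_k+n_k\equiv m_k^2$ modulo $m_k^3$. With probability at least $1-2/m_k$, clock $k$ is not reset up to time $n_k$. In that case it shows the values $0,\dots,m_k^2-1$ at the times $n_k-m_k^2,\dots,n_k-1$. Independently of this, with probability at least $q(1-e^{-m_k})$, flag $k$ is refreshed during the last $m_k^2$ steps up to time $n_k$ and the last coin shows heads. Thus
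$$
P_{n_k}(x,\{a_k=1\})\ge q\,(1-2/m_k)(1-e^{-m_k}),\qquad\mu(a_k=1)=q/m_k.
$$
The coordinate $a_k$ is a $1$-Lipschitz function on $E$, so $\limsup_nd(P_n(x,\cdot),\mu)\ge q$.

For the opposite inequality, run the coupling with $Y_0$ distributed according to $\mu$. By \eqref{coupled} and Fatou's lemma, $\liminf_n\P(d(X_n,Y_n)\le\eps)\ge\gamma$ for all $\eps>0$. Hence $\limsup_nd(P_n(x,\cdot),\mu)\le q$. This completes the proof of Theorem \ref{counter}.

Points at distance less than $1$ have the same flags, so the last coupling also gives $\liminf_nP_n(x,K_r)\ge\gamma-\mu(E\setminus K_r)$. Thus $\tau(x)\ge\gamma$, and \eqref{tau} shows that $\tau(x)=\gamma$.
\end{example}

\begin{example}\label{excompact}
Let $\widehat E=E\cup\{\infty\}$ be the one-point compactification of the preceding space, with a compatible metric $\hat d\le1$. The measure $\mu$ has full support in $\widehat E$. If $d(x_n,y_n)\to0$, then $x_n$ and $y_n$ eventually have the same flags. So along a subsequence they converge to the same point of $\widehat E$. Hence the inclusion $(E,d)\to(\widehat E,\hat d)$ is uniformly continuous, and statement I of Theorem \ref{counter} holds with $\hat d$ for all $x,y\in E$. Since $E$ is open in $\widehat E$ and $\mu(E)=1$, weak convergence of $P_n(x,\cdot)$ to $\mu$ on $\widehat E$ would imply weak convergence on $E$. It therefore fails for every $x\in E$. We extend the kernel to $\infty$ in two ways.

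(a) Make $\infty$ absorbing. The map $\Phi$ changes flags only at finitely many indices, which do not depend on its argument, so it extends continuously by $\Phi(\infty)=\infty$. We get a Feller chain on a compact space which satisfies (i) and (iii) at all pairs not containing $\infty$, and converges to $\mu$ from no point. So the question of \cite{KS18} has a negative answer on compact spaces too.

(b) Put $P(\infty,\cdot)=P(x_0,\cdot)$ for some $x_0\in E$. Now (i) and (iii) hold at all pairs, and the kernel is weakly continuous except at $\infty$. Again there is convergence to $\mu$ from no point.
\end{example}

\begin{example}\label{exsupport}
We add a clock to \cite[Example 5.4]{KS18}. Let $D=\{0\}\cup\{2^{-k}:k\ge0\}$, and define $\phi:D\to D$ by $\phi(1)=0$ and $\phi(u)=2u$ for $u\ne1$. On the compact space $E=(\N\cup\{\infty\})\times D$, let the chain move from $(t,u)$ to $(t+1,\phi(u))$. The only exception is that, if $t=j^2$ for some $j\in\N$, it moves instead to $(t+1,\phi(u)\vee2^{-j})$ with probability $1/2$. This chain is Feller, and $\mu=\delta_{(\infty,0)}$ is invariant.

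Start from a point with $t<\infty$. For all large $j$, the second coordinate lies in $\{0\}\cup[2^{-j},1]$ when the first equals $j^2+1$, and hence it is $0$ when the first equals $(j+1)^2$. Thus at every large time the second coordinate is $0$ with probability at least $1/2$. The latter is also true if $t=\infty$. So the independent coupling satisfies (iii) for all pairs. However, for large $j$, the second coordinate equals $1$ with probability $1/2$ when the first equals $j^2+j+1$. Hence $P_n((t,u),\cdot)$ does not converge to $\mu$ for any $t<\infty$.
\end{example}

\appendix

\section{Proof of Proposition \ref{open}}\label{app}

Fix $\eps>0$. Cover $E$ by countably many $d$-open balls of diameter at most $\eps$ whose $d$-boundaries are $\mu$-null, and remove from each ball the $d$-closures of the preceding ones. Keeping finitely many of the resulting sets, we get disjoint $d$-open sets $G_1,\dots,G_r$ of diameter at most $\eps$ with $\sum_i\mu(G_i)\ge1-\eps$. For $I\subset\{1,\dots,r\}$ put $G_I=\bigcup_{i\in I}G_i$. Then
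$$
s_n:=\sum_i\big(\mu(G_i)\wedge\lambda_n(G_i)\big)=\sum_i\mu(G_i)-\max_I\big(\mu(G_I)-\lambda_n(G_I)\big),
$$
so $\liminf_ns_n\ge1-\eps-\delta$. There is a coupling of $\lambda_n$ and $\mu$ which gives mass at least $\mu(G_i)\wedge\lambda_n(G_i)$ to each set $G_i\times G_i$. Therefore $d(\lambda_n,\mu)\le\eps+1-s_n$, and $\limsup_nd(\lambda_n,\mu)\le\delta+2\eps$. Let $\eps\to0$. \qed

\begin{thebibliography}{99}

\bibitem{BM05} Y. Bakhtin, J.C. Mattingly, Stationary solutions of stochastic differential equations with memory and stochastic partial differential equations, \emph{Commun. Contemp. Math.} 7 (2005), 553--582.

\bibitem{BKS20} O. Butkovsky, A. Kulik, M. Scheutzow, Generalized couplings and ergodic rates for SPDEs and other Markov models, \emph{Ann. Appl. Probab.} 30 (2020), 1--39.

\bibitem{D76} Y. Derriennic, Lois ``z\'ero ou deux'' pour les processus de Markov. Applications aux marches al\'eatoires, \emph{Ann. Inst. H. Poincar\'e B} 12 (1976), 111--129.

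\bibitem{Dudley} R.M. Dudley, \emph{Real Analysis and Probability}, Cambridge University Press, 2002.

\bibitem{GLLL} F. Gong, Y. Liu, Y. Liu, Z. Liu, Asymptotic stability for non-equicontinuous Markov semigroups, arXiv:2302.11782.

\bibitem{HMS11} M. Hairer, J.C. Mattingly, M. Scheutzow, Asymptotic coupling and a general form of Harris' theorem with applications to stochastic delay equations, \emph{Probab. Theory Related Fields} 149 (2011), 223--259.

\bibitem{HSZ17} S.C. Hille, T. Szarek, M.A. Ziemla\'nska, Equicontinuous families of Markov operators in view of asymptotic stability, \emph{C. R. Math.} 355 (2017); arXiv:1710.02352.

\bibitem{K95} A.S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KPS10} T. Komorowski, S. Peszat, T. Szarek, On ergodicity of some Markov processes, \emph{Ann. Probab.} 38 (2010), 1401--1443.

\bibitem{KW} R. Kukulski, H. Wojew\'odka-\'Sci\c{a}\.zko, The e-property of asymptotically stable Markov--Feller operators, arXiv:2001.05785.

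\bibitem{KS18} A. Kulik, M. Scheutzow, Generalized couplings and convergence of transition probabilities, \emph{Probab. Theory Related Fields} 171 (2018), 333--376; arXiv:1512.06359.

\bibitem{LY94} A. Lasota, J.A. Yorke, Lower bound technique for Markov operators and iterated function systems, \emph{Random Comput. Dynam.} 2 (1994), 41--77.

\bibitem{LW} Z. Liu, J. Wan, Asymptotic stability and mean ergodicity of Feller processes on Polish spaces, arXiv:2511.13404.

\bibitem{M40} P.T. Maker, The ergodic theorem for a sequence of functions, \emph{Duke Math. J.} 6 (1940), 27--30.

\bibitem{S20} M. Scheutzow, Couplings, generalized couplings and uniqueness of invariant measures, arXiv:2008.11581.

\bibitem{SS21} M. Scheutzow, J. Schindler, Convergence of Markov chain transition probabilities, \emph{Electron. Commun. Probab.} 26 (2021), 1--13; arXiv:2004.10235.

\bibitem{TvH14} X.T. Tong, R. van Handel, Conditional ergodicity in infinite dimension, \emph{Ann. Probab.} 42 (2014), 2243--2313; arXiv:1208.3182.

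\end{thebibliography}

\end{document}
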